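\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QP}[1]{\left(#1\right)_\infty}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{A short proof of the dimension formulas for M. Kontsevich's graph complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Willwacher and \v Zivkovi\'c for the
graded dimensions of the even and odd graph complexes. Both parities are treated
at once, and all factors are read off from a table with four rows. We also
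shorten the proof of their theorem that multiple edges contribute only one class
to the odd graph cohomology.
\end{abstract}

\maketitle

\section{Introduction}

M. Kontsevich's graph complexes are spanned by graphs whose vertices have valence
at least three, and a graph counts as zero as soon as it has an odd symmetry.
These two rules make even the size of the complexes hard to find. The problem has
been approached from several sides.
\begin{itemize}
\item T. Willwacher and M. \v Zivkovi\'c \cite{WZ} found generating functions for
the dimensions, by numbers of vertices and edges.
\item For Euler characteristics there are formulas of a different shape, which go
back to the work of Getzler and Kapranov \cite{GK}. See \cite{ST} for graphs with
legs and \cite{B} for asymptotics.
\item For graphs with labelled vertices, where neither symmetries nor signs
intervene, the removal of bivalent vertices is a classical enumeration problem
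\cite{JR,GJ}.
\end{itemize}

This paper is concerned with the results of \cite{WZ}. In the \emph{even case} the
sign of a symmetry is that of its action on the edges. In the \emph{odd case} it
is that of its action on the vertices and half-edges. Let $V^{even}_{v,e}$ and
$V^{odd}_{v,e}$ be the corresponding spaces of at least trivalent graphs with $v$
vertices and $e$ edges. The graphs may be disconnected or empty, and may have
tadpoles and multiple edges. Write $\QP{a,q}=\prod_{k\geq0}(1-aq^k)$. Our main
purpose is to prove the following.

\begin{thm}[{\cite[Theorem 1]{WZ}}]\label{thm:dim}
The series $P^{odd}=\sum_{v,e}\dim(V^{odd}_{v,e})s^vt^e$ and
$P^{even}=\sum_{v,e}\dim(V^{even}_{v,e})s^vt^e$ are
\begin{align*}
P^{odd}={}&
\frac{1}{\QP{-s,(st)^2}\QP{(st)^2,(st)^2}}
\sum_{j_1,j_2,\dots\geq0}\prod_\alpha
\frac{(-s)^{\alpha j_\alpha}}{j_\alpha!(-\alpha)^{j_\alpha}}
\frac{1}{\QP{(-st)^\alpha,(-st)^\alpha}^{j_\alpha}}\\
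&\quad\times
\left(\frac{\QP{t^{2\alpha-1},(st)^{4\alpha-2}}}
{\QP{(-s)^{2\alpha-1}t^{4\alpha-2},(st)^{4\alpha-2}}}\right)^{j_{2\alpha-1}/2}
\left(\frac{\QP{t^{\alpha},(st)^{2\alpha}}}
{\QP{(-s)^{\alpha}t^{2\alpha},(st)^{2\alpha}}}\right)^{j_{2\alpha}}\\
&\quad\times\prod_{\alpha,\beta}
\QP{t^{\lcm(\alpha,\beta)},(-st)^{\lcm(\alpha,\beta)}}
^{-\gcd(\alpha,\beta)j_\alpha j_\beta/2},\\[1ex]
P^{even}={}&
\frac{\QP{s,(st)^2}}{\QP{-st,(st)^2}}
\sum_{j_1,j_2,\dots\geq0}\prod_\alpha
\frac{s^{\alpha j_\alpha}}{j_\alpha!\,\alpha^{j_\alpha}}
\frac{1}{\QP{(-st)^\alpha,(-st)^\alpha}^{j_\alpha}}\\
&\quad\times
\left(\frac{\QP{(-t)^{2\alpha-1},(st)^{4\alpha-2}}}
{\QP{s^{2\alpha-1}t^{4\alpha-2},(st)^{4\alpha-2}}}\right)^{j_{2\alpha-1}/2}
\left(\frac{\QP{(-t)^{\alpha},(st)^{2\alpha}}}
{\QP{s^{\alpha}t^{2\alpha},(st)^{2\alpha}}}\right)^{j_{2\alpha}}\\
&\quad\times\prod_{\alpha,\beta}
\QP{(-t)^{\lcm(\alpha,\beta)},(-st)^{\lcm(\alpha,\beta)}}
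^{\gcd(\alpha,\beta)j_\alpha j_\beta/2}.
\end{align*}
\end{thm}

The only earlier proof we know is the original one. It fixes a permutation of the
vertices and then removes its cycles of low valence by inclusion--exclusion. This
requires a list of all the ways in which such cycles can be joined to other
cycles. The result is a product of sixteen families of exponential factors, which
must then be resummed, and the odd case needs a second computation of the same
size.

We keep from \cite{WZ} the use of inclusion--exclusion, of characters of the
symmetric group, and of ``connections'' and ``antennas''. The change is that we
apply inclusion--exclusion to single vertices, before any permutation is chosen.
This is possible for unlabelled graphs if the selected vertices are given the
opposite parity, as in a Koszul complex. The graphs then form a free graded
commutative algebra on paths and cycles, and a permutation enters only through
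numbers of fixed points.

We also prove the second result of \cite{WZ}. Let $\GC_{2n+1}$ be the complex of
connected graphs in the odd case and $\GC^{s}_{2n+1}$ its subcomplex of graphs
without multiple edges. Let $\Theta$ consist of two vertices joined by three
edges.

\begin{thm}[{\cite[Theorem 2]{WZ}}]\label{thm:mult}
The subcomplex $\K\Theta\oplus\GC^{s}_{2n+1}$ of $\GC_{2n+1}$ carries all of the
cohomology, that is, its inclusion is a quasi-isomorphism.
\end{thm}

\begin{rem}
The proof of Theorem \ref{thm:mult} in \cite{WZ} combines the theorem on cut
vertices of \cite{CGV} with a filtration and an explicit homotopy, which is
verified through binomial identities. Willwacher
\cite[Proposition 3.6 and its proof]{W} later gave another proof, valid also for
graphs with legs. It compares both sides with a larger complex that has a second
kind of edge; a related complex occurs in \cite{KWZ}. Our proof takes the
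filtration, and the move that detaches a double edge, from \cite{WZ}. Like the
proof in \cite{W}, it cancels graphs by contracting a distinguished edge. What we
add is the retraction \eqref{eq:retract} to graphs with one distinguished multiple
edge. With it the cut vertex theorem, the binomial identities and the second kind
of edge all become unnecessary.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:def} fixes the conventions. Theorem \ref{thm:mult} is proved in
section \ref{sec:mult} and Theorem \ref{thm:dim} in section \ref{sec:dim}. These
two sections are independent of each other, and neither uses a result from the
papers cited above.

\section{Graph complexes}\label{sec:def}

\subsection{Graph vector spaces}
We work over a field $\K$ of characteristic zero. Graphs are finite, and their
isomorphisms act on vertices and half-edges, so that a tadpole can be flipped.

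In the even case an \emph{orientation} of a graph is an order of its edges. In the
odd case it is an order of its vertices together with a direction of each edge.
The vector space spanned by a class of graphs is generated by their oriented
isomorphism classes, with the relation that a transposition in the order, or the
reversal of a direction, changes the sign. An automorphism $\gamma$ then acts on
the orientation by the sign $\chi(\gamma)$ described in the introduction, and it
is called \emph{odd} if $\chi(\gamma)=-1$. Graphs with an odd automorphism vanish,
and the other isomorphism classes give a basis.

\subsection{Chain complexes}
Let $\G$ be the space of nonempty connected graphs with all valences at least
three, in the odd case. Graphs with a tadpole vanish in $\G$, and we discard them.
Permuting parallel edges causes no sign. Write $N(a,b)$ for the number of edges
between two distinct vertices $a$ and $b$. The differential is the sum of the edge
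contractions which create no tadpole:
\[
\partial\Gamma=\sum_{\{a,b\}:\ N(a,b)=1}\Gamma/ab .
\]
To orient $\Gamma/ab$, arrange that $b$ is the last vertex and that the edge
points from $a$ to $b$, and then merge $b$ into $a$.

The differential preserves the loop order $g=e-v+1$. Since $3v\leq 2e$, we have
$v\leq 2g-2$, so each loop order is finite dimensional. Up to a degree shift in
each loop order, $\GC_{2n+1}$ with its vertex splitting differential is the dual
of $\G$. Its subcomplex $\GC^s_{2n+1}$ is the annihilator of the graphs with a
multiple edge.

\section{Omitting multiple edges}\label{sec:mult}

We use the following standard observation twice.

\begin{lemma}\label{lem:cancel}
Suppose that a complex is the direct sum $A\oplus B$ of two graded subspaces, and
that the component $A\to B$ of its differential $\partial$ is bijective. Then the
complex is acyclic.
\end{lemma}
\begin{proof}
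The complex equals $A\oplus\partial A$, and $\partial$ is injective on $A$. Hence
the kernel of $\partial$ is $\partial A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
The only graph in $\G$ with $g\leq2$ is $\Theta$, so the claim holds in these loop
orders. Fix $g\geq3$. By duality we must show that the graphs with a multiple edge
span an acyclic complex.

As in \cite{WZ}, the \emph{strength} of a graph is
$\sum_{\{a,b\}}\lfloor N(a,b)/2\rfloor$. Contracting $ab$ replaces $N(a,c)$ and
$N(b,c)$ by their sum, for every other vertex $c$, and
\begin{equation}\label{eq:floor}
\left\lfloor\frac{N(a,c)+N(b,c)}2\right\rfloor\geq
\left\lfloor\frac{N(a,c)}2\right\rfloor+\left\lfloor\frac{N(b,c)}2\right\rfloor .
\end{equation}
So the graphs of strength at least $k$ span a subcomplex $F_k$. This filtration is
finite, and we want $F_1$ to be acyclic. It suffices to treat $F_k/F_{k+1}$ for
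$k\geq1$. In this quotient a contraction is retained exactly when \eqref{eq:floor}
is an equality for all $c$.

Define a complex $X$ in the same way as $F_k/F_{k+1}$, but from triples
$(\Gamma,a,b)$, where $(a,b)$ is an ordered pair of vertices with $N(a,b)\geq2$.
Isomorphisms must respect the pair, and contractions carry it along. The map
\begin{equation}\label{eq:retract}
F_k/F_{k+1}\to X,\qquad
\Gamma\mapsto\sum_{(a,b)}\left\lfloor\frac{N(a,b)}2\right\rfloor(\Gamma,a,b)
\end{equation}
commutes with $\partial$, by the equality in \eqref{eq:floor}. Followed by the
chain map that forgets the pair, it is multiplication by $2k$. It is therefore
enough to show that $X$ is acyclic.

Let $Y\subset X$ be spanned by the triples in which $a$ is trivalent and
$N(a,b)=3$. This is a subcomplex, since no edge at $a$ can be contracted. We apply
Lemma \ref{lem:cancel} to $X/Y$ and to $Y$.

In $X/Y$, let $A$ be spanned by the triples in which $a$ has valence $3$, and $B$
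by those in which $a$ has valence at least $4$. In $A$, the vertex $a$ has two
edges to $b$ and one edge to a third vertex $c$. The component $A\to B$ is the
contraction of $ac$, which preserves the strength because $N(a,b)$ is even. Its
inverse detaches two of the edges $ab$ from $a$ and attaches them to a new vertex.
This vertex is joined to $a$ by one edge and takes over the role of $a$. The old
vertex is still at least trivalent, and it does not matter which two parallel
edges are moved.

In $Y$, the vertex $b$ is not trivalent, since $\Gamma\neq\Theta$. Let $A$ be
spanned by the triples in which $b$ has valence $4$, and $B$ by those in which $b$
has valence at least $5$. The component $A\to B$ is the contraction of the fourth
edge at $b$. It makes no new edges parallel, so it preserves the strength. Its
inverse detaches the three edges $ab$ from $b$ and attaches them to a new vertex,
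which is joined to $b$ by one edge and takes over the role of $b$. Again the old
vertex is still at least trivalent.

Thus $X/Y$ and $Y$ are acyclic, and so is $X$.
\end{proof}

\section{Calculating the dimensions}\label{sec:dim}

\subsection{The proof of Theorem \ref{thm:dim}}
We treat both cases together. Let $P$ be $P^{even}$ or $P^{odd}$, and put
\[
(\eps,\delta,x,y)=
\begin{cases}
(1,\,1,\,s,\,-t)&\text{in the even case,}\\
(-1,\,2,\,-s,\,t)&\text{in the odd case,}
\end{cases}
\qquad q=xy=-st .
\]

A \emph{marked graph} is a graph $\Gamma$ with arbitrary valences, together with a
set $M$ of vertices, each of valence at most two. Nothing is required of the
unmarked vertices. The sign of an automorphism $\gamma$ of $(\Gamma,M)$ is defined
to be $\chi(\gamma)\sgn(\gamma|_M)$. Accordingly, an orientation of a marked graph
is
\begin{itemize}
\item in the even case, an order of the set of all edges and marked vertices;
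\item in the odd case, an order of the unmarked vertices and a direction of each
edge.
\end{itemize}

\begin{lemma}\label{lem:sieve}
The series $P$ is the sum of $(-1)^{|M|}s^vt^e$ over the isomorphism classes of
marked graphs without odd automorphisms, where $v$ counts all vertices and $e$ all
edges.
\end{lemma}
\begin{proof}
Fix $\Gamma$ and let $L$ be its set of vertices of valence at most two. The
representation $\chi\otimes\Lambda^m\K^L$ of $\Aut\Gamma$ has a basis indexed by
the $m$-element subsets $M\subset L$, which is permuted up to sign. The orbit of
$M$ contributes one dimension to the coinvariants if $(\Gamma,M)$ has no odd
automorphism, and none otherwise. So the markings of $\Gamma$ contribute $s^vt^e$
times
\[
\sum_m(-1)^m\dim\left(\chi\otimes\Lambda^m\K^L\right)_{\Aut\Gamma}
=\frac1{|\Aut\Gamma|}\sum_{\gamma\in\Aut\Gamma}
\chi(\gamma)\det\left(1-\gamma\mid\K^L\right).
\]
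If $L\neq\emptyset$, every determinant vanishes, because $\gamma$ fixes the sum of
the basis vectors. If $L=\emptyset$, we get $0$ or $1$ according as $\Gamma$ has
an odd automorphism or not.
\end{proof}

Let $A_n$ be the space of marked graphs whose unmarked vertices are $1,\dots,n$,
in this order, taken up to isomorphisms fixing these vertices. Cut such a graph at
its unmarked vertices, and label each loose end by the vertex it came from. Only
vertices of valence at most two remain, so the graph falls into \emph{pieces}
which are paths and cycles. A path with two loose ends is a \emph{connection}, and
a path with one is an \emph{antenna}. Conversely, any collection of pieces can be
glued to a marked graph.

In the even case, define the parity $p$ of a piece or marked graph as its number
of edges and marked vertices modulo two. In the odd case put $p=0$. Interchanging
two pieces then multiplies the orientation by $(-1)^{pp'}$, where $p$ and $p'$ are
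their parities. Moreover, an isomorphism fixing $1,\dots,n$ is just a bijection
between the pieces together with isomorphisms of corresponding pieces. Hence $A_n$
is a free graded commutative algebra,
\begin{equation}\label{eq:free}
A_n=\Sym(U_n),
\end{equation}
where $U_n$ is spanned by the single pieces. The group $S_n$ acts on both sides by
relabelling the loose ends.

For $\sigma\in S_n$ let $\str(\sigma\mid\,\cdot\,)$ be the graded trace in which
the part with $m$ marked vertices and $e$ edges has the weight
\[
(-1)^px^my^e=(-1)^ms^mt^e .
\]
Let $f_r$ be the number of fixed points of $\sigma^r$.

\begin{lemma}\label{lem:pieces}
For every $\sigma\in S_n$,
\begin{equation}\label{eq:U}
\str(\sigma\mid U_n)=
\frac{q^\delta-\eps x}{1-q^2}+\frac{q}{1-q}\,f_1
-\frac{y-yq}{1-q^2}\,\frac{f_2}2-\frac{\eps y}{1-q}\,\frac{f_1^2}2 .
\end{equation}
\end{lemma}
\begin{proof}
Orient each piece by travelling along it. The pieces are as follows.
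\[
\begin{array}{l|c|c|c|c}
&\text{marked vertices}&\text{edges}&\text{weight}&\text{sign of a reflection}\\
\hline
\text{free path},\ k\geq0&k+1&k&-\eps xq^k&(-1)^k\\
\text{free cycle},\ k\geq1&k&k&q^k&-\eps(-1)^k\\
\text{antenna},\ k\geq1&k&k&q^k&\text{no reflection}\\
\text{connection},\ k\geq0&k&k+1&-\eps yq^k&\eps(-1)^k
\end{array}
\]
To check the last column in the odd case, note that a reflection reverses every
edge. In the even case, the reflection of a free path or connection acts on its
$2k+1$ edges and marked vertices by $k$ transpositions. A reflection of a cycle
fixes two of its $2k$ edges and vertices, and so acts by $k-1$ transpositions.

The automorphisms of free paths and cycles are generated by reflections. Thus the
nonzero free paths have $k=0,2,4,\dots$, and the nonzero free cycles have
$k=\delta,\delta+2,\dots$. They are fixed by $\sigma$ and give the first term of
\eqref{eq:U}. The antennas of each length span the permutation representation
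$\K^n$ and give the second term.

Let $[i,j]_k$ be the connection from $i$ to $j$ through $k$ marked vertices, where
$i=j$ is allowed. The only relations are $[j,i]_k=\eps(-1)^k[i,j]_k$. For fixed
$k$ the connections therefore span the symmetric or the exterior square of $\K^n$,
on which $\sigma$ has trace $\frac12(f_1^2+\eps(-1)^kf_2)$. Multiplying by
$-\eps yq^k$ and summing over $k$ gives the last two terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
To forget the numbering of the unmarked vertices is to take the $S_n$-coinvariants
of $A_n$ in the even case, and of $A_n\otimes\sgn$ in the odd case. Their
dimensions are found by averaging traces. Let $\sigma$ have $j_\alpha$ cycles of
length $\alpha$, so that $n=\sum\alpha j_\alpha$. Its conjugacy class has
$n!/\prod j_\alpha!\,\alpha^{j_\alpha}$ elements, and
$\sgn\sigma=(-1)^{n-\sum j_\alpha}$. With the factor $s^n$ for the unmarked
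vertices, Lemma \ref{lem:sieve} gives
\begin{equation}\label{eq:average}
P=\sum_{j_1,j_2,\dots\geq0}\left(\prod_\alpha
\frac{x^{\alpha j_\alpha}}{j_\alpha!\,(\eps\alpha)^{j_\alpha}}\right)
\str(\sigma\mid A_n).
\end{equation}

By \eqref{eq:free} we have the usual formula for traces on a symmetric algebra,
\begin{equation}\label{eq:molien}
\str(\sigma\mid A_n)=\exp\sum_{r\geq1}\frac1r
\str(\sigma^r\mid U_n)\Big|_{x\mapsto x^r,\ y\mapsto y^r}.
\end{equation}
Indeed, diagonalize $\sigma$ on $U_n$ over an algebraic closure of $\K$. An
eigenvector of bidegree $(m,e)$ with eigenvalue $\lambda$ contributes to both sides
the factor $(1-\lambda x^my^e)^{-1}$ if it is even, and $1-\lambda x^my^e$ if it
is odd.

The $r$-th trace in \eqref{eq:molien} is \eqref{eq:U} with $x,y,q,f_1,f_2$
replaced by $x^r,y^r,q^r,f_r,f_{2r}$, and
\[
f_r=\sum_{\alpha\mid r}\alpha j_\alpha,\qquad
f_{2r}=\sum_{\substack{\alpha\mid r\\ \alpha\text{ odd}}}\alpha j_\alpha
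+\sum_{\alpha\mid r}2\alpha j_{2\alpha},\qquad
f_r^2=\sum_{\substack{\alpha,\beta\\ \lcm(\alpha,\beta)\mid r}}
\lcm(\alpha,\beta)\gcd(\alpha,\beta)j_\alpha j_\beta .
\]
Expanding the logarithm shows that for every $l\geq1$
\begin{equation}\label{eq:poch}
\exp\sum_{r:\ l\mid r}\frac lr\,\frac{a^r}{1-b^r}=\frac1{\QP{a^l,b^l}} .
\end{equation}
Apply this to the four terms of \eqref{eq:U} in turn. With
$R_l=\QP{y^l,q^{2l}}/\QP{(yq)^l,q^{2l}}$ we obtain
\begin{multline*}
\str(\sigma\mid A_n)=
\frac{\QP{x,q^2}^{\eps}}{\QP{q^\delta,q^2}}
\cdot\prod_\alpha\frac1{\QP{q^\alpha,q^\alpha}^{j_\alpha}}
\cdot\prod_\alpha R_{2\alpha-1}^{\,j_{2\alpha-1}/2}R_\alpha^{\,j_{2\alpha}}\\
\cdot\prod_{\alpha,\beta}
\QP{y^{\lcm(\alpha,\beta)},q^{\lcm(\alpha,\beta)}}
^{\eps\gcd(\alpha,\beta)j_\alpha j_\beta/2}.
\end{multline*}
Insert this into \eqref{eq:average}. The two values of $(\eps,\delta,x,y)$ give,
factor by factor, the two formulas of the theorem.
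\end{proof}

\subsection{A variant of Theorem \ref{thm:dim}}
The same proof gives the other two generating functions of \cite{WZ}. Let
$P^{even*}$ count the graphs without tadpoles in the even case, and let $P^{odd*}$
count the graphs without multiple edges in the odd case.

\begin{thm}[{cf.\ \cite[Theorem 3]{WZ}}]
The series $P^{even*}$ arises from the formula for $P^{even}$ on multiplying the
summand indexed by $j_1,j_2,\dots$ by
\[
(1+st)\prod_\alpha\left(1-(-t)^\alpha\right)^{-j_\alpha}.
\]
The series $P^{odd*}$ arises in the same way from $P^{odd}$, with the factor
\[
\left(1-(st)^2\right)\prod_\alpha
\frac{\left(1-(-st^2)^\alpha\right)^{j_\alpha}}
{(1-t^{4\alpha-2})^{j_{2\alpha-1}/2}\,(1+t^{2\alpha})^{j_{2\alpha}}}
\prod_{\alpha,\beta}
\left(1-t^{2\lcm(\alpha,\beta)}\right)^{\gcd(\alpha,\beta)j_\alpha j_\beta/2}.
\]
\end{thm}
\begin{proof}
Lemma \ref{lem:sieve} was proved one graph at a time, so it holds for both
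classes. In the even case we omit the cycle of length one and the connections
$[i,i]_0$. This subtracts $q-yf_1$ from \eqref{eq:U}.

In the odd case we omit the cycle of length two and the connections $[i,i]_1$, and
we allow each $[i,j]_0$ with $i<j$ at most once. As a representation, the
polynomial algebra on these $[i,j]_0$ is the tensor product of the span of the
squarefree monomials and the polynomial algebra on the squares $[i,j]_0^2$. The
squares are permuted like the two-element subsets of $\{1,\dots,n\}$. So in all we
subtract
\[
q^2+yqf_1+y^2\left(\tfrac12(f_1^2+f_2)-f_1\right)
\]
from \eqref{eq:U} before inserting it into \eqref{eq:molien}. In both cases
\eqref{eq:poch} with $b=0$ gives the stated factor.
\end{proof}

\end{document}
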